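# Magnetic Moments, Axial Couplings and Mass Splittings of Three-Flavor Holographic Baryons Beyond Perturbation Theory in the Strange Quark Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the couplings of octet and decuplet baryons in the D4/D8 model without expanding in the quark mass term of the collective Hamiltonian, and with the Chern-Simons contribution to the currents included. The first-order change in the squared instanton size is −55% to −88% for the octet, so the perturbative treatment used so far is inadequate. We reduce the eigenvalue problem exactly to two variables and solve it variationally with closed-form matrix elements. With meson-sector input only, the six measured ratios of octet magnetic moments are reproduced with an rms error of 0.027, against 0.149 in the previous calculation. The rms error of the hyperon mass splittings falls from about 130 MeV to 20 MeV. The absolute moments require the lower Kaluza-Klein scale known from the two-flavor baryon spectrum. The axial couplings are tied to the magnetic moments for any quark mass, and their agreement with experiment does not improve.

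## I. INTRODUCTION

In the model of Sakai and Sugimoto [1], a baryon is a small instanton of a five-dimensional Yang-Mills-Chern-Simons theory [2]. Its two-flavor currents were obtained by Hashimoto, Sakai and Sugimoto [3]. Hata and Murata quantized the three-flavor instanton [4], and Lau and Sugimoto reconciled the required hypercharge constraint with the chiral anomaly [5]. Hashimoto, Iizuka, Ishii and Kadoh computed the hyperon masses to first order in the quark masses and found only qualitative agreement [6]. Strangeness has also been studied through kaon bound states [7] and in a matrix model [8].

The three-flavor electromagnetic and axial couplings were calculated by Druks, Lau and Zahed [9], whose analysis is the most complete one we know of in this model. They retain the leading current and treat the quark masses by first-order mixing with higher flavor multiplets. This moves their octet moments by at most $0.04\,\mu_N$. For example, $\mu_{\Xi^0}/\mu_n$ stays close to 1, while the measured value is 0.65. In bottom-up holography, Liu and Ma obtained better moments with adjustable quark and diquark masses and a fitted Pauli coupling [10].

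We add two effects, neither of which brings in a parameter. The first is the response of the instanton's size and orientation to the mass term, treated nonperturbatively. The second is the current induced by the Chern-Simons term when the instanton spins. Together they give ratios of octet moments that are more accurate than those of both [9] and [10].

The underlying ideas have precedents. In the Skyrme model, exact diagonalization of flavor breaking is due to Yabu and Ando [11], and its coupling to a size mode to Schechter and Weigel [12]. Schwesinger and Weigel showed that a strangeness-dependent size accounts for U-spin violation in the moments [13]. For two flavors, the Chern-Simons current is the isoscalar current of [3]. Our contribution is to solve the combined holographic problem, in which every coefficient is fixed, and to obtain its predictions.

Section II reduces the collective Hamiltonian to two variables, and Section III treats the mass term. Section IV derives the currents. Section V gives the couplings, Section VI the masses, and Section VII our conclusions.

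## II. QUANTIZATION

We set $N_c=3$, use units $M_{KK}=1$, and write $M_0=8\pi^2\kappa$, where $\kappa=\lambda N_c/216\pi^3$ and $f_\pi^2=4\kappa/\pi$. The collective coordinates are the size $\rho$, the orientation $A\in SU(3)$, and the holographic position $Z$. The last is a decoupled oscillator, which we keep in its ground state.

Define $x=y^2=2M_0\rho^2/\sqrt6$. In units of $M_{KK}/\sqrt6$, the Hamiltonian of [4] is

$$
H_0=\frac12\left[-\frac1{y^7}\partial_y y^7\partial_y+y^2+\frac{\frac65+8C_2-4J(J+1)}{y^2}\right],\tag{1}
$$

where $C_2$ is the $SU(3)$ Casimir and $J$ is the spin. The right hypercharge is fixed to that of three quarks. In a multiplet $R$ the eigenvalues are $\beta_R+2n$, with

$$
\beta_R=1+\sqrt{\tfrac{51}{5}+8C_2(R)-4J(J+1)} .\tag{2}
$$

The radial functions are proportional to $x^{\beta/2-2}e^{-x/2}L_n^{\beta-1}(x)$.

We use the measure $\rho^7d\rho$ because $SU(3)/U(1)$ has dimension seven. References [6,9] use $\rho^8d\rho$, which would change $\beta_{\mathbf 8}$ from 6.586 to 6.869.

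The Laguerre integrals give

$$
\langle\beta',n|x^p|\beta,0\rangle=\frac{\Gamma(\bar\beta+p)}{\sqrt{\Gamma(\beta)\Gamma(\beta')}}\,
\frac{(\beta'-\bar\beta-p)_n}{\sqrt{n!\,(\beta')_n}},\qquad \bar\beta=\frac{\beta+\beta'}2 .\tag{3}
$$

We now reduce the angular problem. Up to isospin, spin and hypercharge rotations, every $A$ has the form [11]

$$
A_\nu=\begin{pmatrix}\cos\nu&0&-\sin\nu\\0&1&0\\ \sin\nu&0&\cos\nu\end{pmatrix},\qquad
s\equiv\sin^2\nu=\tfrac23(1-D_{88}).\tag{4}
$$

The Haar measure reduces to a constant times $s\,ds$ on $[0,1]$.

Let $W$ be the first two columns of $A$, and regard $h=Wi\tau_2$ as a vector in the flavor-spin space of one quark. At $A_\nu$,

$$
|h\rangle=\cos\nu\,|\mathrm u\!\downarrow\rangle+\sin\nu\,|\mathrm s\!\downarrow\rangle-|\mathrm d\!\uparrow\rangle .\tag{5}
$$

A baryon state $|B\rangle$ of isospin $I$, spin $J$ and strangeness $-k$ has a wave function $\langle f(A)|B\rangle$. Here $f$ takes values in the isospin-spin space and is covariant under both rotations, so it is determined by $f(A_\nu)$. The $U(1)$ that stabilizes $A_\nu$ allows only components $f_j$ with isospin and spin projections

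$$
m=\frac{3-k}2-j,\qquad m'=j-\frac32 .\tag{6}
$$

The unperturbed octet and decuplet functions are the projections of $h^{\otimes3}$, by the correspondence between quark and soliton states [14]. In that product, $j$ counts down quarks, so

$$
f^{(0)}_j=(-1)^j\sqrt{d_j}\,\sin^k\!\nu\,\cos^{3-k-j}\!\nu .\tag{7}
$$

The combination $|\mathrm u\!\downarrow\rangle-|\mathrm d\!\uparrow\rangle$ is a singlet of $\vec I+\vec J$. The coefficients in (7) are therefore proportional to the Clebsch-Gordan coefficients that couple $I$ and $J$ to total spin $k/2$ with projection $-k/2$. They are listed below, together with numbers $r_j,\bar r_j$ defined in the next two paragraphs.

| Sector | $j$ | $d_j$ | $r_j$ | $\bar r_j$ |
|---|---|---|---|---|
| $N$ | 1, 2 | 1, 1 | 1, 0 | 0, 1 |
| $\Sigma$ | 1, 2 | 1, 2 | 2, 0 | 0, 1 |
| $\Lambda,\ \Xi$ | 1 | 1 | 0 | 0 |
| Decuplet | $0,\dots,3-k$ | $\binom{3-j}{k}$ | $(j+1)(3-k-j)$ | $j(4-j)$ |

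A general state is $f_j=f^{(0)}_jF_j(s)$. Its squared norm is $\sum_j\int_0^1 w_jF_j^2\,ds$, and we define

$$
w_j=d_j\,s^{k+1}(1-s)^{3-k-j},\qquad
r_jw_j=-2s\cos\nu\,(I_1J_1+I_2J_2)_{j,j+1}\,f^{(0)}_jf^{(0)}_{j+1}.\tag{8}
$$

The expectation value of $C_2$ is the sum of the squared right derivatives of $f$. The derivative along $\nu$ contributes $s(1-s)|\partial_sf|^2$, and the other seven act algebraically. Since $A_\nu^{-1}\lambda_{1,2}A_\nu=\cos\nu\,\lambda_{1,2}\mp\sin\nu\,\lambda_{6,7}$, the directions 6 and 7 contribute $\sum_{a=1,2}(I_a+\cos\nu\,J_a)^2/s$. The cross term here is the only term that changes $j$. We eliminate the diagonal terms using $C_2f^{(0)}=C_2^{(0)}f^{(0)}$ and integrate by parts, which gives

$$
\langle C_2-C_2^{(0)}\rangle=\sum_j\int_0^1 ds\,w_j\left[s(1-s)F_j'^2+\frac{r_j}{s}(F_j-F_{j+1})^2\right].\tag{9}
$$

With $\bar r_j=r_{j-1}d_{j-1}/d_j$, the corresponding operator is

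$$
\begin{aligned}
[(C_2-C_2^{(0)})F]_j={}&-s(1-s)F_j''-[2+k-(6-j)s]F_j'\\
&+\frac{r_j}{s}(F_j-F_{j+1})+\frac{(1-s)\bar r_j}{s}(F_j-F_{j-1}).
\end{aligned}\tag{10}
$$

The constant $F_j=1$ is the octet ($C_2=3$) or the decuplet ($C_2=6$). The next eigenfunctions in the spin-1/2 sectors are the following, as substitution in (10) verifies.

| $R$ ($C_2$) | $N$: $(F_1,\,F_2)$ | $\Sigma$: $(F_1,\,F_2)$ | $\Lambda$ | $\Xi$ |
|---|---|---|---|---|
| $\overline{\mathbf{10}}$ (6) | $1,\ \ 1-3s$ | $1,\ \ 1-\frac32s$ | absent | absent |
| $\mathbf{27}$ (8) | $1-\frac{10}3s,\ \ 1-\frac53s$ | $1-\frac52s,\ \ 1-\frac54s$ | $1-\frac53s$ | $1-\frac54s$ |
| $\overline{\mathbf{35}}$ (12) | $1-2s,\ \ 1-7s+8s^2$ | $1-\frac32s,\ \ 1-\frac{15}4s+3s^2$ | absent | absent |
| $\mathbf{64}$ (15) | $1-8s+\frac{21}2s^2,\ \ 1-4s+\frac72s^2$ | $1-6s+\frac{63}{10}s^2,\ \ 1-3s+\frac{21}{10}s^2$ | $1-4s+\frac72s^2$ | $1-3s+\frac{21}{10}s^2$ |

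In the spin-3/2 sectors they are

$$
F_j^{\mathbf{27}}=1-\frac{2j}{3-k}\,s\quad(k\le2),\qquad
F_j^{\mathbf{35}}=1-\frac{6(4-j)}{5(1+k)}\,s ,\tag{11}
$$

with $C_2=8$ and 12. Every angular matrix element below is thus a finite sum of Beta integrals.

## III. SYMMETRY BREAKING

The worldsheet-instanton mass term is evaluated on the soliton in Eq. (3.6) of [6]. In the isospin limit it equals $4\pi(1.104)f_\pi^2\rho^3[m_\pi^2+(m_K^2-m_\pi^2)s]$. Hence

$$
H=H_0+x^{3/2}(g_\pi+gs),\qquad
(g_\pi,\,g)=4\pi\sqrt6\,(1.104)f_\pi^2\Big(\frac{\sqrt6}{2M_0}\Big)^{3/2}\big(m_\pi^2,\ m_K^2-m_\pi^2\big).\tag{12}
$$

Equations (1), (10) and (12) express the collective problem exactly in the variables $x$ and $s$.

We take $m_\pi=138$ MeV, $m_K=496$ MeV and $\kappa=0.00745$, and consider two scales.

- **Set I** has $M_{KK}=949$ MeV, giving $g=0.244$ and $g_\pi=0.0205$. These are the standard values, fixed by $m_\rho$ and $f_\pi$ and used in [3,6,9].
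- **Set II** has $M_{KK}=500$ MeV, giving $g=0.879$ and $g_\pi=0.0738$. This is the scale favored by the two-flavor baryon spectrum [2]. It does not reproduce $m_\rho$ or $f_\pi$.

The mass term connects each baryon to the radial excitations of its own multiplet, which are absent from the sums in [9]. By (3), the operator $x$ connects the ground state to only one of them, $n=1$, at excitation energy 2. The first-order change in size is therefore exactly

$$
\frac{\delta\langle x\rangle}{\langle x\rangle}
=-\frac{\langle0|x|1\rangle\langle1|x^{3/2}|0\rangle}{\beta}(g_\pi+g\bar s)
=-\frac32\,\frac{\Gamma(\beta+\frac32)}{\Gamma(\beta+1)}\,(g_\pi+g\bar s).\tag{13}
$$

The unperturbed averages are $\bar s=\frac7{15},\frac35,\frac{11}{15},\frac45$ for $N,\Lambda,\Sigma,\Xi$. In set I, (13) ranges from $-0.55$ for the nucleon to $-0.88$ for the $\Xi$. The leading current is proportional to $x$, so first-order perturbation theory cannot be used for the couplings.

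We use the Rayleigh-Ritz method instead, with trial states

$$
\Psi=\sum_Rc_R\,\phi_{\beta_R,b}(x)\,\hat F^R(s),\qquad
\phi_{\beta,b}\propto x^{\beta/2-2}e^{-bx/2}.\tag{14}
$$

Both factors are normalized, with $\hat F^R(0)>0$. The sum includes the polynomials of degree at most $L$, and the scale $b$ is varied separately for each baryon. The radial integrals are

$$
\langle\phi_{\beta',b'}|x^p|\phi_{\beta,b}\rangle=
\frac{b^{\beta/2}\,b'^{\,\beta'/2}}{\bar b^{\,\bar\beta+p}}\,
\frac{\Gamma(\bar\beta+p)}{\sqrt{\Gamma(\beta)\Gamma(\beta')}},\qquad\bar b=\frac{b+b'}2 .\tag{15}
$$

In $H_0$, the derivative and $1/y^2$ terms scale as $b$, while $y^2$ scales as $1/b$. Each part equals $\beta_R/2$ at $b=1$. Thus

$$
H_{RR'}=\frac{\beta_R}2\Big(b+\frac1b\Big)\delta_{RR'}
+\frac{g_\pi\delta_{RR'}+g\,s_{RR'}}{b^{3/2}}\,
\frac{\Gamma(\bar\beta+\frac32)}{\sqrt{\Gamma(\beta_R)\Gamma(\beta_{R'})}},\tag{16}
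$$

where $s_{RR'}=\sum_j\int s\,w_j\hat F^R_j\hat F^{R'}_j\,ds$. We minimize the lowest eigenvalue $E$ over $b$, located to within 0.01. The matrices have dimension at most five.

As an example, take the nucleon in set I at $L=1$. The basis is $(\mathbf 8,\overline{\mathbf{10}},\mathbf{27})$, with $\beta=(6.586,\,7.430,\,9.438)$. At $b=1.34$,

$$
s_{RR'}=\begin{pmatrix}\frac7{15}&-\frac{\sqrt5}{15}&-\frac{\sqrt6}{15}\\[2pt]-\frac{\sqrt5}{15}&\frac7{12}&-\frac{\sqrt{30}}{120}\\[2pt]-\frac{\sqrt6}{15}&-\frac{\sqrt{30}}{120}&\frac{141}{280}\end{pmatrix},\qquad
H_{RR'}=\begin{pmatrix}8.415&-0.476&-0.532\\-0.476&11.475&-0.197\\-0.532&-0.197&12.630\end{pmatrix}.\tag{17}
$$

The lowest eigenvalue is 8.272, with eigenvector $(1,\,0.157,\,0.129)$. Table I lists the other states.

The energies are upper bounds. For the couplings we have convergence checks rather than rigorous error bounds. In set I, going from $L=1$ to $L=2$ changes each octet moment ratio by less than 0.01 and each octet splitting by less than 3 MeV. In set II the moments move by up to about $0.11\,\mu_N$.

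The omitted radial excitations can be estimated from (3). For the $\Lambda$ in set I, their first-order amplitudes are below 0.015, and they lower the energy by about 0.5 MeV.

## IV. CURRENTS, FORM FACTORS

We start from Eqs. (2.47), (2.89) and (2.91) of [3]. For a two-flavor soliton at rest with orientation $a\in SU(2)$, the field $\mathcal F=F+\hat F/2$ at large $|z|$ is

$$
F_{iz}=2\pi^2\rho^2\,a\tau_la^{-1}\,\mathcal D_{il},\qquad
\hat F_{iz}=-\frac{N_c}{32\pi^2\kappa^2}\,J_l\,\mathcal D_{il},\tag{18}
$$

where $\mathcal D_{il}=(\partial_i\partial_l-\delta_{il}\nabla^2)\mathcal H-\epsilon_{iln}\partial_n\partial_z\mathcal G$, and $\mathcal G,\mathcal H$ are the Green's functions (2.70) and (2.71) of that paper. The Abelian field is sourced by the rotating instanton density through the Chern-Simons term.

The three-flavor field equations are invariant under conjugation by $\mathrm{diag}(1,1,-1)$ in the body frame. Block-diagonal fields therefore form a consistent truncation, in which the $U(2)$ block obeys the two-flavor equations and the remaining entry has no source. The angular velocities in the strange directions are odd under this conjugation, so at linear order they do not affect the diagonal blocks.

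Thus (18) carries over with $a\tau_la^{-1}\to W\tau_lW^\dagger$ and $1_2\to WW^\dagger$. For a flavor matrix $T$, the definition of $h$ gives

$$
\mathrm{tr}\,(TWW^\dagger)=\langle h|T|h\rangle,\qquad
\mathrm{tr}\,(TW\tau_lW^\dagger)=-\langle h|T\sigma_l|h\rangle .
$$

It follows that $-2\kappa\,\mathrm{tr}\,(T\mathcal F_{iz})=\mathcal M_l[T]\,\mathcal D_{il}$, with

$$
\mathcal M_l[T]=\frac{\sqrt6}{4}\,x\,\langle h|T\sigma_l|h\rangle+\frac{N_c}{4M_0}\,\langle h|T|h\rangle\,J_l .\tag{19}
$$

The first term is the operator of [9]. The second contributes also to traceless currents, because $WW^\dagger$ is not the unit matrix.

The off-diagonal block can produce one more structure, $d_{lpq}D_{ap}J_q$ with $p,q=4,\dots,7$. Within the unbroken octet and decuplet it is proportional to the first term of (19) [15]. There it only rescales that term at relative order $1/\lambda$, as do curvature corrections, and we omit both. The second term of (19) is kept because it supplies the independent $SU(3)$ amplitude.

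The vector and axial currents are the boundary values of $(1+z^2)\mathcal F_{iz}$. Both terms of (19) multiply the same $\mathcal D_{il}$, so the Fourier transforms of [3] apply unchanged. The magnetic form factor, normalized to the moment, and the axial form factor are

$$
G_M=\langle\mathcal M_3[T]\rangle\sum_{n\ge1}\frac{g_{v^n}\langle\psi_{2n-1}(Z)\rangle}{\vec q^{\,2}+\lambda_{2n-1}},\qquad
G_A=\langle\mathcal M_3[T]\rangle\sum_{n\ge1}\frac{g_{a^n}\langle\psi'_{2n}(Z)\rangle}{\vec q^{\,2}+\lambda_{2n}} .\tag{20}
$$

Here $\psi_n$, $\lambda_n$ and $g_{v^n,a^n}$ are the meson wave functions, squared masses and decay constants. At $\vec q=0$ the sums equal 1 and $2\zeta/\pi$, where $\zeta=\langle(1+Z^2)^{-1}\rangle$. This factor is 1 at leading order in $1/\lambda$, and 0.649 if evaluated in the oscillator ground state. The shapes of the form factors, and hence the radii, are unchanged from [3].

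In nuclear magnetons, (19) becomes

$$
\hat\mu[T]=\alpha\,x\langle h|T\sigma_3|h\rangle+\alpha'\langle h|T|h\rangle J_3,\qquad
(\alpha,\alpha')=\frac{2M_p}{M_{KK}}\Big(\frac{\sqrt6}4,\ \frac{3}{4M_0}\Big).\tag{21}
$$

The constants are $(1.211,\,2.521)$ in set I and $(2.298,\,4.785)$ in set II.

The mass term does not involve $Z$. For any $g$ and any pair of states with $Z$ in its ground state, (20) therefore gives

$$
g_A[T]=\frac{\zeta M_{KK}}{\pi M_p}\,\langle\hat\mu[T]\rangle .\tag{22}
$$

## V. RESULTS

### A. Magnetic Moments: Unbroken

Write $Q=\frac12\tau_3+\frac16-\frac12P_s$, where $P_s$ projects on the strange quark. From (5), at $A_\nu$,

$$
\begin{gathered}
\langle h|h\rangle=2,\qquad \langle h|P_s|h\rangle=s,\qquad \langle h|\tfrac12\tau_a|h\rangle=-\tfrac s2\,\delta_{a3},\qquad \langle h|\sigma_l|h\rangle=0,\\
\langle h|P_s\sigma_l|h\rangle=-s\,\delta_{l3},\qquad
\langle h|\tfrac12\tau_a\sigma_l|h\rangle=-\mathrm{diag}\big(\cos\nu,\ \cos\nu,\ 1-\tfrac s2\big)_{al}.
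\end{gathered}\tag{23}
$$

Averaging over isospin and spin rotations projects each vector index on $\vec I$ or $\vec J$. For any state of a given sector, with or without symmetry breaking,

$$
\mu=\frac{\alpha J_3}{J(J+1)}\left[\frac{\langle xsm'\rangle}2+\frac{I_3\,\langle x\mathcal V\rangle}{I(I+1)}\right]
+\alpha'J_3\left[\frac13-\frac{\langle s\rangle}2-\frac{I_3\,\langle sm\rangle}{2I(I+1)}\right].\tag{24}
$$

The $I_3$ terms are absent for $I=0$, and moments are quoted at $J_3=J$. The operator $\mathcal V=-\cos\nu\,(I_1J_1+I_2J_2)-(1-\frac s2)mm'$ has, by (8), the quadratic form

$$
\langle\mathcal V\rangle=\sum_j\int_0^1ds\,w_j\left[r_jF_jF_{j+1}-\big(1-\tfrac s2\big)mm'F_j^2\right].\tag{25}
$$

Without breaking, $F_j$ is constant and $\langle x\rangle=\beta$. In the convention $\mu_p=\mathsf F+\mathsf D/3$ and $\mu_n=-2\mathsf D/3$, we obtain

$$
\mathsf F=\frac{2\alpha\beta_{\mathbf 8}+\alpha'}{12},\qquad
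\mathsf D=\frac{6\alpha\beta_{\mathbf 8}-\alpha'}{20},\qquad
\mu_{\mathbf{10}}=\frac{2\alpha\beta_{\mathbf{10}}+\alpha'}{8}\,Q .\tag{26}
$$

At $\alpha'=0$ these reproduce the nucleon and decuplet expressions of [9]. The Chern-Simons term raises $\mathsf F/\mathsf D$ from $5/9$ to 0.68.

### B. Magnetic Moments with Symmetry Breaking

Table I gives the four expectation values that enter (24). The resulting octet moments are in Tables II and III.

In set I, the six ratios $\mu_B/\mu_p$ differ from experiment [16] by 0.027 in rms, and none differs by more than 0.05. The rms error is 0.149 for [9], with the same $M_{KK}$ and $\kappa$, and 0.052 for the fitted model [10]. The U-spin violations come out as

$$
\frac{\mu_{\Sigma^+}}{\mu_p}=0.88,\qquad \frac{\mu_{\Xi^0}}{\mu_n}=0.70,\qquad \frac{\mu_{\Xi^-}}{\mu_{\Sigma^-}}=0.64 .\tag{27}
$$

The measured values are 0.88, 0.65 and 0.56, while [9] gives 1.00, 1.01 and 1.04.

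Both new ingredients are needed. Using the broken $L=1$ states with $\alpha'=0$ gives an rms error of 0.11. Using (26), which has the Chern-Simons term but no breaking, gives 0.12.

The overall scale in set I is too small by about a third, and in this respect set I is worse than [9]. In set II the seven absolute moments have an rms error of $0.12\,\mu_N$, comparable to the $0.14\,\mu_N$ of [10]. The error of [9] is $0.38\,\mu_N$, and no common rescaling of those values brings it below $0.33\,\mu_N$.

The decuplet moments are in Table IV. The one accurately measured ratio is $\mu_\Omega/\mu_p=-0.72(2)$. We find $-0.89$, compared with $-1.01$ in [9]. The $\Delta$ and $\Sigma^*$ mix strongly with the $\mathbf{27}$, so their entries are likely to be the least converged.

### C. Axial Transition Constants with Symmetry Breaking

The diagonal isovector axial charges of all octet and decuplet states follow from (22) and the $I_3$ terms of (24).

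For transitions, let $O_\gamma$ be a spherical tensor in isospin and spin. Let $t_\gamma$ be the matrix of products of Clebsch-Gordan coefficients from $(I,J)$ to $(I',J')$. Averaging over both rotations gives

$$
\langle B'|O_\gamma|B\rangle=(t_\gamma)_{B'B}\sqrt{\frac{(2I+1)(2J+1)}{(2I'+1)(2J'+1)}}\;
\sum_\delta\int s\,ds\;O_\delta(A_\nu)\,f'^{\,T}t_\delta f .\tag{28}
$$

For $\mathrm s\to\mathrm u,\mathrm d$, the nonzero components from (5) are

$$
\langle h|E_{\mathrm{us}}|h\rangle=-\langle h|E_{\mathrm{us}}\sigma_0|h\rangle=\sin\nu\cos\nu,\qquad
\langle h|E_{\mathrm{ds}}\sigma_{+1}|h\rangle=\sqrt2\sin\nu ,
$$

where $E_{\mathrm{us}}=|\mathrm u\rangle\langle\mathrm s|$, $E_{\mathrm{ds}}=|\mathrm d\rangle\langle\mathrm s|$, and $\sigma_{0,\pm1}$ are spherical components.

Between spin-up states, (28) becomes $\langle\hat\mu\rangle=\alpha\int xP+\frac12\alpha'\int S$, integrated over $ds$ and the radial measure. Denoting the normalized function $F_j(x,s)$ of each baryon by its name, the kernels are:

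| Transition | $P$ | $S$ |
|---|---|---|
| $\Sigma^0\to\Lambda$ ($T=\frac12\tau_3$) | $\frac{s^2(1-s)}{3\sqrt3}\Lambda\,[(1-\frac s2)\Sigma_1+2\Sigma_2]$ | $-\frac{s^3(1-s)}{2\sqrt3}\Lambda\Sigma_1$ |
| $\Lambda\to p$ | $\frac{s^2(1-s)}{3\sqrt2}\Lambda\,[(1-s)N_1+2N_2]$ | $\frac{s^2(1-s)^2}{\sqrt2}\Lambda N_1$ |
| $\Sigma^-\to n$ | $\frac{s^2(1-s)}{3\sqrt3}[(1-s)N_1\Sigma_1-2N_2(\Sigma_1+\Sigma_2)]$ | $\frac{s^2(1-s)}{\sqrt3}[(1-s)N_1\Sigma_1+2N_2\Sigma_2]$ |
| $\Xi^-\to\Lambda$ | $\frac{s^3(1-s)}{3\sqrt2}\Lambda\,\Xi$ | $3P$ |
| $\Xi^0\to\Sigma^+$ | $\frac{s^3}{3\sqrt3}\Xi\,[(1-s)\Sigma_1+4\Sigma_2]$ | $\frac{s^3(1-s)}{\sqrt3}\Xi\,\Sigma_1$ |

As a check, constant $F_j$ give $\mathsf D/\sqrt3$, $(3\mathsf F+\mathsf D)/\sqrt6$, $\mathsf F-\mathsf D$, $(3\mathsf F-\mathsf D)/\sqrt6$ and $\mathsf F+\mathsf D$, with the couplings (26).

With the $L=1$ states of set I, the first row gives $|\mu_{\Sigma\Lambda}|/\mu_p=0.55$, against the measured 0.58(3). The $\Sigma^-\to\Lambda$ matrix element is $\sqrt2$ times that of the first row.

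For the nucleon, (22) gives $g_A=1.03\,\zeta$ in set I and $0.83\,\zeta$ in set II, both below the measured 1.275. With $\alpha'=g=g_\pi=0$, $\beta_{\mathbf 8}=6.869$ and $\zeta=0.649$, it gives 0.812. The value 1.148 quoted for that case in [9] is larger by $\sqrt2$. Our normalization is the one that reproduces the two-flavor value 0.73 of [3]. Table V compares ratios, in which both this factor and $\zeta$ cancel.

Two of the five ratios move toward the data and three move away, and the overall agreement is worse than in [9]. Equation (22) shows one obstruction. It forces the magnetic and axial couplings to share one value of $\mathsf F/\mathsf D$, whereas the data prefer about 0.7 for the former and about 0.58 for the latter. A more accurate solution of (12) cannot remove this constraint.

## VI. MASS ANALYSIS

Mass differences are $M_{KK}/\sqrt6$ times the differences of $E$ in Table I. They are collected in Table VI.

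At first order, the $\Sigma$–$N$ splitting is almost twice the observed one [6]. In the nonperturbative solution each baryon contracts, and its orientation shifts toward smaller $s$. Both changes reduce the mass term. In set I, the rms error of the six splittings within the two multiplets falls from about 130 MeV to 20 MeV. The same value of $g$ thus accounts for these splittings and for the ratios (27).

The $\Delta$–$N$ splitting falls from 820 MeV to 585 MeV, which is still twice the measured value.

## VII. CONCLUSIONS

We have treated the quark mass term of the three-flavor collective Hamiltonian nonperturbatively and added the Chern-Simons current. With no baryon input, this reduces the error in the octet moment ratios by a factor of about five relative to [9]. It reduces the error in the hyperon splittings by a factor of about six relative to [6].

The calculation remains within the collective-coordinate model. It omits distortions of the instanton other than dilation, higher worldsheet instantons, and the $1/\lambda$ corrections described in Section IV. These need not be small at the physical parameters. No parameter set considered here fits both the meson sector and the absolute moments, and the axial couplings are not described accurately. Improving the latter requires a correction that violates (22).

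## TABLES

**TABLE I.** Variational states. The $c_R$ are given relative to the lowest multiplet, in order of increasing $C_2$.

| Set, $L$ | Baryon | $b$ | $c_R$ | $E$ | $\langle x\mathcal V\rangle$ | $\langle xsm'\rangle$ | $\langle s\rangle$ | $\langle sm\rangle$ |
|---|---|---|---|---|---|---|---|---|
| I, 1 | $N$ | 1.34 | .157, .129 | 8.272 | 2.891 | 0.268 | .391 | −.057 |
| | $\Lambda$ | 1.42 | .146 | 8.667 | 0 | −1.259 | .549 | 0 |
| | $\Sigma$ | 1.48 | .161, .101 | 8.971 | 2.601 | 1.062 | .662 | −.574 |
| | $\Xi$ | 1.53 | .112 | 9.175 | −0.671 | −1.642 | .766 | −.383 |
| | $\Delta$ | 1.36 | .414, .116 | 9.783 | 16.47 | 1.441 | .404 | −.266 |
| | $\Sigma^*$ | 1.44 | .300, .132 | 10.165 | 8.714 | −0.947 | .544 | −.098 |
| | $\Xi^*$ | 1.51 | .180, .125 | 10.503 | 3.253 | −3.323 | .681 | −.020 |
| | $\Omega$ | 1.58 | .104 | 10.797 | 0 | −5.779 | .806 | 0 |
| I, 2 | $N$ | 1.33 | .166, .137, .028, .018 | 8.265 | 2.944 | 0.251 | .384 | −.054 |
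| | $\Lambda$ | 1.42 | .152, .020 | 8.664 | 0 | −1.250 | .546 | 0 |
| | $\Sigma$ | 1.48 | .168, .106, .024, .012 | 8.966 | 2.630 | 1.043 | .657 | −.567 |
| | $\Xi$ | 1.53 | .115, .013 | 9.174 | −0.673 | −1.638 | .765 | −.382 |
| II, 2 | $N$ | 1.78 | .253, .225, .065, .046 | 10.783 | 2.356 | 0.122 | .340 | −.037 |
| | $\Lambda$ | 1.98 | .238, .047 | 11.722 | 0 | −0.844 | .514 | 0 |
| | $\Sigma$ | 2.08 | .266, .174, .059, .029 | 12.329 | 2.066 | 0.631 | .608 | −.508 |
| | $\Xi$ | 2.22 | .174, .028 | 12.829 | −0.476 | −1.100 | .745 | −.373 |

**TABLE II.** Octet ratios $\mu_B/\mu_p$. Our values are for $L=2$, with $L=1$ in brackets. The sign of $\mu_\Lambda$ in [9] is taken from Table VIII of that paper.

| Baryon | Experiment | Ref. [9] | Ref. [10] | Set I |
|---|---|---|---|---|
| $n$ | −0.685 | −0.720 | −0.643 | −0.704 [−0.697] |
| $\Lambda$ | −0.219 | −0.285 | −0.287 | −0.227 [−0.233] |
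| $\Sigma^+$ | 0.880 | 0.999 | 0.867 | 0.884 [0.893] |
| $\Sigma^-$ | −0.415 | −0.230 | −0.322 | −0.431 [−0.429] |
| $\Xi^0$ | −0.448 | −0.730 | −0.424 | −0.490 [−0.497] |
| $\Xi^-$ | −0.233 | −0.239 | −0.211 | −0.277 [−0.282] |
| rms error | | 0.149 | 0.052 | 0.027 [0.030] |

**TABLE III.** Octet moments in units of $\mu_N$, with the same conventions.

| Baryon | Experiment | Ref. [9] | Ref. [10] | Set I | Set II |
|---|---|---|---|---|---|
| $p$ | 2.793 | 2.26 | 2.79 | 1.89 [1.86] | 2.92 [2.81] |
| $n$ | −1.913 | −1.63 | −1.79 | −1.33 [−1.30] | −1.95 [−1.84] |
| $\Lambda$ | −0.613 | −0.65 | −0.80 | −0.43 [−0.43] | −0.46 [−0.49] |
| $\Sigma^+$ | 2.458 | 2.26 | 2.41 | 1.67 [1.66] | 2.44 [2.38] |
| $\Sigma^-$ | −1.160 | −0.52 | −0.90 | −0.81 [−0.80] | −1.33 [−1.27] |
| $\Xi^0$ | −1.250 | −1.65 | −1.18 | −0.92 [−0.93] | −1.13 [−1.13] |
| $\Xi^-$ | −0.651 | −0.54 | −0.59 | −0.52 [−0.53] | −0.75 [−0.76] |
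| rms error | | 0.38 | 0.14 | 0.54 [0.56] | 0.12 [0.10] |

**TABLE IV.** Decuplet ratios $\mu_B/\mu_p$ in set I at $L=1$.

| $\Delta^{++}$ | $\Delta^+$ | $\Delta^0$ | $\Delta^-$ | $\Sigma^{*+}$ | $\Sigma^{*0}$ | $\Sigma^{*-}$ | $\Xi^{*0}$ | $\Xi^{*-}$ | $\Omega^-$ |
|---|---|---|---|---|---|---|---|---|---|
| 2.28 | 1.06 | −0.15 | −1.37 | 1.19 | 0.00 | −1.18 | 0.13 | −1.02 | −0.89 |

**TABLE V.** Axial couplings divided by $g_A^{np}$, in set I at $L=1$. The integrals in the first row are those of $\Sigma^0\to\Lambda$. The first experimental entry uses the value quoted in [9], and the others combine $g_1/f_1$ from [16] with the $SU(3)$ values of $f_1$. The last two entries of [9] follow from its unbroken values, and signs are in our convention.

| Transition | $\int xP$ | $\int S$ | Ratio | Ref. [9] | Experiment |
|---|---|---|---|---|---|
| $\Sigma^-\to\Lambda$ | 0.916 | −0.064 | 0.46 | 0.53 | 0.48(2) |
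| $\Lambda\to p$ | 1.404 | 0.176 | 0.61 | 0.70 | 0.69(1) |
| $\Sigma^-\to n$ | −0.603 | 0.269 | −0.12 | −0.29 | −0.27(1) |
| $\Xi^-\to\Lambda$ | 0.382 | 0.253 | 0.25 | 0.17 | 0.24(5) |
| $\Xi^0\to\Sigma^+$ | 1.921 | 0.083 | 0.77 | 1.00 | 0.96(4) |

**TABLE VI.** Mass splittings in MeV. Octet splittings use $L=2$, and the others use $L=1$.

| Splitting | Experiment | First order [6] | Set I | Set II |
|---|---|---|---|---|
| $\Lambda-N$ | 177 | 240 | 155 | 192 |
| $\Sigma-N$ | 254 | 480 | 272 | 315 |
| $\Xi-N$ | 379 | 590 | 352 | 418 |
| $\Sigma^*-\Delta$ | 153 | 180 | 148 | |
| $\Xi^*-\Sigma^*$ | 149 | 180 | 131 | |
| $\Omega-\Xi^*$ | 139 | 180 | 114 | |
| $\Delta-N$ | 293 | 820 | 585 | |
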